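# Deformations of Lie algebras of vector fields are geometric

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We prove that a Lie algebra containing sufficiently many vector fields on an algebraic variety can be deformed only geometrically: every deformation is again a Lie algebra of vector fields, on a uniquely determined deformation of a smooth open part of the variety. The variety may have any dimension and any singularities. The deformed bracket is subject to no condition of continuity, locality or homogeneity. As an application we answer a question of Fialowski and Fuchs on singular deformations.

Varieties are complex, irreducible and of positive dimension. Let $X=\operatorname{Spec}A$ be an affine variety and $U\subset X$ a smooth non-empty open subset. A subalgebra $L\subset\operatorname{Vect}U$ is called *large* if it contains $I\cdot\operatorname{Der}A$ for some ideal $I\subset A$ without zeros on $U$. For a suitable $U$, the following Lie algebras are large:

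- all vector fields on an affine variety;
- the vector fields tangent to, or vanishing on, a proper closed subscheme;
- any subalgebra of finite codimension in $\operatorname{Vect}X$ with $X$ smooth, for example the algebra $L_k(n)$ of polynomial vector fields on $\mathbb C^n$ with trivial $k$-jet at $0$.

Let $R$ be a finite-dimensional local $\mathbb C$-algebra with maximal ideal $\mathfrak n$. A *deformation* of $L$ over $R$ is a Lie $R$-algebra $L_R$, free as an $R$-module, with an isomorphism $L_R/\mathfrak nL_R\cong L$. A *realization* of $L_R$ is a flat deformation $U_R$ of $U$ over $R$, together with a homomorphism of Lie $R$-algebras $L_R\to\operatorname{Vect}(U_R/R)$ which reduces to the inclusion of $L$.

The deformations of $L_1=L_1(1)$ were classified in [Fi1], [FF1], [FF2], and those of $L_2(1)$ in [FP]. These works rest on the cohomology calculations of [FeFu]. A key observation in [FF1] is that the basic 2-cocycles of $L_1$ become coboundaries when vector fields with a pole at $0$ are admitted as values. We show that this is a general phenomenon.

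**Theorem 1.1.** *Every deformation of a large Lie algebra has a realization. The realization is unique up to a unique isomorphism.*

It is classical that a Lie algebra of vector fields determines the underlying manifold or normal variety ([SP], [Gr], [HM], [Si]). Theorem 1.1 says in addition that one cannot leave the class of Lie algebras of vector fields by a deformation. It follows from a vanishing theorem, in which cohomology is computed with all cochains.

**Theorem 1.2.** *If $L\subset\operatorname{Vect}U$ is large and $U'\subset U$ is a non-empty affine open subset, then $H^q(L;\operatorname{Vect}U')=0$ for all $q\ge0$. In particular, $H^*(\operatorname{Vect}X;\operatorname{Vect}X)=0$ for every smooth affine variety $X$.*

For the Witt algebra the last assertion was proved for $q=2$ in [Fi2], [Sm] and for $q=3$ in [ES]. For $q=1$ see [Gr], [Sk]. Cohomology with coefficients in tensor fields has been studied for continuous cochains in [Ts], [Fu], and for cochains given by differential operators in [BD]. Arbitrary cochains of $\operatorname{Vect}X$ with trivial coefficients are treated in [HK].

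For subalgebras of finite codimension in several variables, we can remove the poles and make the deformations algebraic.

**Theorem 1.3.** *Let $X$ be a smooth affine variety of dimension $n\ge2$. Let $L\subset\operatorname{Vect}X$ be a subalgebra of finite codimension, and $C$ a linear complement to $L$. The subalgebras complementary to $C$ form an affine scheme $Z$ of finite type.*

(a) *Every formal one-parameter deformation of $L$ is equivalent to the deformation given by a formal arc in $Z$.*

(b) *If $n\ge3$, then $\dim H^2(L;L)<\infty$, and the family of subalgebras over a linear section of $Z$ is a miniversal deformation of $L$.*

Thus, as for $L_1$, finitely many irreducible algebraic families of subalgebras account for all one-parameter deformations.

In [FF1] a one-parameter deformation is called *singular* if it cannot be obtained, by an equivalence and a parameter change, from a deformation with a non-trivial infinitesimal part. Fialowski and Fuchs ask whether a Lie algebra must be formally rigid when none of its non-trivial infinitesimal deformations extends to a formal one. The answer is negative, already for vector fields on the line.

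**Theorem 1.4.** *There is a subalgebra $L$ of finite codimension in $\mathbb C[z]\,d/dz$ whose miniversal deformation has the base $\mathbb C[[x,y]]/(y^2-x^3)$. No non-trivial infinitesimal deformation of $L$ extends to a formal one, but $L$ is not formally rigid.*

In Section 2 we recall the general theory, deduce Theorem 1.1 from Theorem 1.2, and apply it to singular varieties and to global families. Theorems 1.3 and 1.4 are proved in Sections 3 and 4. Section 5 prepares the proof of Theorem 1.2, which is given in Section 6.

That proof uses an induction on the number of factors in a tensor product of modules, based on the diagonals and the Artin–Rees lemma. An induction of this kind is used in [FKK] to prove that tensor modules on affine space are Noetherian. We also use the cover of a module introduced in [BF]. The theorems of these two papers are not needed.

## 2. Deformations and realizations

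We argue by induction along *small extensions* $R\to R'=R/\mathbb C\varepsilon$, where $\mathfrak n\varepsilon=0$. A formal one-parameter deformation is a compatible sequence of deformations over the rings $\mathbb C[t]/(t^j)$.

A deformation over a complete local Noetherian base is *versal* if, for every small extension and every $L_R$, each way of inducing $L_{R'}$ from it extends to a way of inducing $L_R$. It is *miniversal* if moreover the tangent space of the base maps isomorphically onto $H^2(L;L)$. If $\dim H^2(L;L)<\infty$, a miniversal deformation exists, and any versal base is the product of the miniversal base and a smooth factor ([Sc], [FF2]).

We use two more standard facts. A map of free $R$-modules which is injective modulo $\mathfrak n$ is a split injection. Deformations of a smooth affine variety $U'$ are trivial, and the automorphism group of the trivial deformation is
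$$G_R=\exp(\mathfrak n\otimes\operatorname{Vect}U').$$

Until the end of Section 4 we assume Theorem 1.2. Let $L$ be large, let $U'\subset U$ be affine and open, and put $\mathcal T=\operatorname{Vect}U'$. By an *embedding* of $L_R$ we mean a homomorphism $L_R\to R\otimes\mathcal T$ which reduces to the inclusion of $L$.

**Lemma 2.1.** *For a small extension, every embedding of $L_{R'}$ lifts to an embedding of $L_R$. The group $G_R$ acts simply transitively on the set of embeddings of $L_R$.*

**Proof.** This is the argument of [NR]. Lift the embedding to an $R$-linear map $\rho$. Then $\rho[\xi,\eta]-[\rho\xi,\rho\eta]$ is $\varepsilon$ times a cocycle in $C^2(L;\mathcal T)$. Since $H^2(L;\mathcal T)=0$, we can correct $\rho$ to a homomorphism.

Two such lifts differ by $\varepsilon$ times a 1-cocycle. Since $H^1(L;\mathcal T)=H^0(L;\mathcal T)=0$, they differ by a unique element $1+\varepsilon\operatorname{ad}\xi$ of the kernel of the surjection $G_R\to G_{R'}$. The lemma follows by induction. ∎

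**Proof of Theorem 1.1.** By Lemma 2.1, over every affine open subset of $U$ a realization exists and is unique up to a unique isomorphism. Intersections of such subsets are affine. Hence these isomorphisms glue the local realizations to a global one, which has the same uniqueness property. ∎

**Corollary 2.2.** *Let $X$ be a normal affine variety with smooth locus $U$. The deformations of the Lie algebra $\operatorname{Vect}X$ correspond bijectively, up to equivalence, to the deformations of $U$ to which every vector field lifts. If $X$ is Cohen–Macaulay and $\operatorname{codim}(X\setminus U)\ge3$, then $U$ may be replaced here by $X$.*

**Proof.** We have $\operatorname{Vect}X=\operatorname{Vect}U$. Let $\mathcal F_R$ be a vector bundle on $U_R$ with reduction $\mathcal F$. Induction with the sequences $0\to\mathcal F\to\mathcal F_R\to\mathcal F_{R'}\to0$ gives:

$(*)$ *If all global sections of $\mathcal F$ lift, then lifts of a basis of $\Gamma(\mathcal F)$ form an $R$-basis of $\Gamma(\mathcal F_R)$.*

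The first assertion follows from Theorem 1.1 and $(*)$ for the tangent bundle. Under the additional hypothesis $H^1(U;\mathcal O)=0$, so all functions lift. By $(*)$, the constructions $U_R\mapsto\operatorname{Spec}\Gamma(U_R,\mathcal O)$ and $X_R\mapsto X_R|_U$ are mutually inverse. They preserve the vector fields. ∎

Formally rigid algebras can have non-trivial global deformations (see the footnote in [FF1], and [FS], [Wa]). These too are constrained.

**Corollary 2.3.** *Let $\mathcal L$ be a Lie algebra over a finitely generated $\mathbb C$-domain $B$, projective as a $B$-module. If one closed fibre of $\mathcal L$ is large on an $n$-dimensional variety, then every fibre satisfies all identities of the Lie algebra of formal vector fields in $n$ variables.*

**Proof.** Let $\mathfrak p$ be the maximal ideal of the given fibre. By Lemma 2.1, $\mathcal L/\mathfrak p^j\mathcal L$ embeds in $(B/\mathfrak p^j)\otimes\mathcal T$, so it satisfies these identities. By Krull's theorem, $\bigcap_j\mathfrak p^j\mathcal L=0$. ∎

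## 3. Subalgebras of finite codimension

Let $X=\operatorname{Spec}A$ be smooth, and put $\mathfrak g=\operatorname{Der}A$. We use the well-known identity
$$[a\xi,cb\xi]-[ca\xi,b\xi]=2ab\,\xi(c)\xi,\qquad a,b,c\in A,\ \xi\in\mathfrak g.\tag{1}$$
The fields $\xi(c)\xi$ span every tangent space. Hence finitely many of them, $\eta_\alpha=\xi_\alpha(c_\alpha)\xi_\alpha$, generate the $A$-module $\mathfrak g$. In particular $[\mathfrak g,\mathfrak g]=\mathfrak g$.

**Lemma 3.1.** *A subalgebra $L\subset\mathfrak g$ of finite codimension contains $I\mathfrak g$ for an ideal $I$ of finite codimension.*

**Proof.** The kernel $L'$ of the action of $L$ on $\mathfrak g/L$ has finite codimension. So does the space of all $a\in A$ such that $a\xi_\alpha$ and $c_\alpha a\xi_\alpha$ lie in $L'$ for every $\alpha$. By (1), $Aa\eta_\alpha\subset L$ for such $a$. ∎

Thus $L$ is large on $U=X\setminus P$, where $P$ is the finite set of zeros of $I$.

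**Lemma 3.2.** *The subalgebras complementary to $C$ form an affine scheme $Z$ of finite type.*

**Proof.** Over any base ring, these subalgebras are the kernels of the projections $\phi:\mathfrak g\to C$ satisfying
$$\phi[\xi,\eta]=\phi\big([\phi\xi,\eta]+[\xi,\phi\eta]-[\phi\xi,\phi\eta]\big).\tag{2}$$
So $Z$ is an affine scheme whose coordinates are the matrix entries of $\phi$.

Let $A_j$ be the filtration of $A$ by degree in a finite set of generators, and put $\mathfrak g_j=\sum_\alpha A_j\eta_\alpha$. Choose $e$ such that $C$ and all $\xi_\alpha$, $c_\alpha\xi_\alpha$ lie in $\mathfrak g_e$, and $[C,\mathfrak g_j]\subset\mathfrak g_{j+e}$ for all $j$. By (1), $\mathfrak g_{2j}\subset[\mathfrak g_{j+e},\mathfrak g_{j+e}]$. By (2), the entries of $\phi$ on $\mathfrak g_{2j}$ are therefore polynomials in its entries on $\mathfrak g_{j+2e}$. By induction, all entries are polynomials in those on $\mathfrak g_{4e+1}$. ∎

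**Proof of Theorem 1.3.** Since $n\ge2$, we have $\operatorname{Vect}U=\mathfrak g$. Hence a realization of $L_R$ on the trivial deformation of $U$ identifies $L_R$ with a point of $Z(R)$.

*Case 1: $n\ge3$.* Here $H^1(U;T_U)=0$. So, for a small extension, every trivialization of $U_{R'}$ extends to a trivialization of $U_R$. By Theorem 1.1, the family over the completion of $Z$ at $L$ is versal. This proves (a).

It also shows that $H^2(L;L)$ is a quotient of the tangent space of $Z$. Choose linear functions vanishing at $L$ whose differentials are coordinates on the kernel of this quotient map. They can be taken as coordinates on the smooth factor of the versal base. Their zero scheme is then a miniversal base, which proves (b).

*Case 2: $n=2$.* A one-parameter deformation is realized on a formal deformation $\mathfrak U$ of $U$ over $\mathbb C[[t]]$. We must show that $\mathfrak U$ is trivial.

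First we construct functions on $\mathfrak U$. Let $\omega$ be the canonical bundle. The bundle of 2-jets of vector fields has rank 12 and factors $S^i\Omega^1\otimes T$, $i=0,1,2$. Its determinant is therefore $\omega^{-1+0+3}=\omega^2$, both on $X$ and on $\mathfrak U$. Since the fields in $L$ lift to $\mathfrak U$, so do the sections
$$\sigma=j^2\xi_1\wedge\dots\wedge j^2\xi_{12}\in\Gamma(X,\omega^2),\qquad \xi_i\in L.$$
These sections have no common zero on $U$. All sections $s\in I^2\Gamma(X,\omega^{-1})$ also lift, being sums of products $\xi\wedge\eta$ with $\xi,\eta\in L$. The functions $\sigma ss'$ span an ideal $I'\subset A$ without zeros on $U$, and all its elements lift.

The ring $\mathcal A=\Gamma(\mathfrak U,\mathcal O)$ is $t$-adically complete and has no $t$-torsion. The quotient $A_0=\mathcal A/t\mathcal A$ satisfies $I'\subset A_0\subset A$. Hence $A_0$ is finitely generated, $X$ is the normalization of $D=\operatorname{Spec}A_0$, and $U$ is open in $D$.

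It follows that $\mathcal A$ is a domain and a quotient of some $\mathbb C[y_1,\dots,y_m][[t]]$. It is therefore excellent [Va] and has a dualizing complex. The scheme $\mathcal X=\operatorname{Spec}\mathcal A$ is regular along $U$. By flatness, the formal neighbourhood of $U$ in $\mathcal X$ is $\mathfrak U$.

The next step is an adjunction argument familiar from [El] and [Ko]. By [Te] there is a resolution $\widetilde{\mathcal X}\to\mathcal X$, an isomorphism near $U$, such that the strict transform $\widetilde D$ of $D$ is smooth. The Grauert–Riemenschneider theorem holds for resolutions of excellent $\mathbb Q$-schemes with dualizing complexes [Mu]. It gives $H^1(\widetilde{\mathcal X};\omega_{\widetilde{\mathcal X}})=0$. Hence every section of $\omega_{\widetilde{\mathcal X}}(\widetilde D)|_{\widetilde D}$ extends to $\widetilde{\mathcal X}$.

By adjunction, this restriction is the canonical bundle of $\widetilde D$, possibly twisted by a line bundle from $D$. Since $\widetilde D\to X$ is a proper birational morphism of smooth surfaces, its direct image on $X$ is a line bundle $M$. Thus $M|_U$ lifts to a line bundle on $\mathfrak U$ to which all sections of $M$ lift.

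Choose a section $s_0$ of $M$ which is non-zero at all points of $P$, and put $X'=\{s_0\ne0\}$. The ratios $s/s_0$ generate $\mathcal O(X')$. So all functions on $X'\setminus P$ lift to the restriction of $\mathfrak U$ to this set. By $(*)$, this restriction extends to a formal deformation of $X'$. Gluing, we extend $\mathfrak U$ to a formal deformation of $X$. The latter is trivial because $X$ is smooth and affine.

This completes the proof of Theorem 1.3. ∎

## 4. A Lie algebra with only singular deformations

Let $U=\mathbb C\setminus\{0,1\}$, $\mathcal T=\operatorname{Vect}U$ and $\partial=d/dz$. Laurent expansion embeds $\mathcal T$ densely in
$$\widehat{\mathcal T}=\mathbb C((z))\partial\times\mathbb C((z-1))\partial .$$
The elements $e_k=(z^{k+1}\partial,0)$ and $e'_k=(0,(z-1)^{k+1}\partial)$ have degree $k$. Put $E=e_0+e'_0$. Let $\widehat{\mathcal T}_N$ consist of the series with all terms of degree $\ge N$, and put $\mathcal T_N=\mathcal T\cap\widehat{\mathcal T}_N$. Then
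$$\mathcal T_N=(z^2-z)^{N+1}\mathbb C[z]\partial,\qquad \mathcal T/\mathcal T_N=\widehat{\mathcal T}/\widehat{\mathcal T}_N .$$

Let $\Gamma=\{7,9,10,16,17,19\}\cup\{23,24,\dots,34\}$. Consider the $R$-module spanned by
$$E,\qquad e_k+c_ke'_k\quad(k\in\Gamma),\qquad \widehat{\mathcal T}_{35},\tag{3}$$
where $c_k\in R$. Since $[e_k,e_l]=(l-k)e_{k+l}$, it is a subalgebra if and only if $c_kc_l=c_{k+l}$ for all distinct $k,l\in\Gamma$ with $k+l\le34$.

Put $c_7=1$, $c_9=x$, $c_{10}=y$. The table lists all such sums and the values they force.

| sum | value | sum | value |
|---|---|---|---|
| $16=7+9$ | $x$ | $28=9+19$ | $x^2y$ |
| $17=7+10$ | $y$ | $29=10+19$ | $xy^2$ |
| $19=9+10$ | $xy$ | $30=7+23$ | $x$ |
| $23=7+16$ | $x$ | $31=7+24$ | $y$ |
| $24=7+17$ | $y$ | $32=7+25=9+23$ | $x^2$ |
| $25=9+16$ | $x^2$ | $33=7+26=9+24=10+23=16+17$ | $xy$ |
| $26=7+19=9+17=10+16$ | $xy$ | $34=7+27=10+24$ | $y^2$ |
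| $27=10+17$ | $y^2$ | $34=9+25$ | $x^3$ |

So there is a unique subalgebra $\widehat L(x,y)$ of this form if $y^2=x^3$, and none otherwise. Put
$$L(x,y)=\widehat L(x,y)\cap(R\otimes\mathcal T).$$
For $R=\mathbb C$ and $x=y=0$ write $\widehat L$ and $L$. The algebra $L$ has codimension 53 in $\mathbb C[z]\partial$. For $x,y\in\mathfrak n$ the algebra $L(x,y)$ is a deformation of $L$.

**Lemma 4.1.** *Every embedded deformation $L_R\subset R\otimes\mathcal T$ contains $R\otimes\mathcal T_N$ for some $N$.*

**Proof.** By induction, suppose that $L_{R'}\supset R'\otimes\mathcal T_N$ with $N\ge35$. For $\xi\in\mathcal T_N$ define $\gamma(\xi)\in\mathcal T/L$ by the condition $\xi+\varepsilon\gamma(\xi)\in L_R$. Then $\gamma$ is a 1-cocycle of $\mathcal T_N$.

The Lie algebra $\mathcal T_N$ is finitely generated, because its highest terms form the finitely generated algebra $L_{2N+1}(1)$. So $\gamma$ takes values in one of the submodules $\mathcal T_{-j}/L$. For large $N'$ the algebra $\mathcal T_{N'}$ acts trivially on this submodule. Hence $\gamma$ vanishes on $[\mathcal T_{N'},\mathcal T_{N'}]$, which contains $\mathcal T_{2N'+1}$ by (1). ∎

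Thus $L_R$ is determined by its closure $\widehat L_R=L_R+R\otimes\widehat{\mathcal T}_N$, which is a subalgebra.

Conjugation of $\widehat L_R$ by $\exp\xi$, with $\xi\in\mathfrak n\otimes\widehat{\mathcal T}$, can be replaced by conjugation by an element of $G_R$. Indeed, let $\xi_1\in\mathfrak n\otimes\mathcal T$ be close enough to $\xi$. Then $\exp(-\xi_1)\exp\xi=\exp\eta$ with $\eta\in\mathfrak n\otimes\widehat{\mathcal T}_N$, and $\exp\eta$ preserves $\widehat L_R$.

**Lemma 4.2.** *Let $R\to R'$ be a small extension, and let $L_R\subset R\otimes\mathcal T$ reduce to $L(x',y')$. Then some transformation $1+\varepsilon\operatorname{ad}\xi$ takes $L_R$ to an algebra $L(x,y)$.*

**Proof.** The algebra $\widehat L_R$ contains an element $E+\varepsilon\eta$. By a conjugation we remove all components of $\eta$ of non-zero degree. Then $\widehat L_R$ contains
$$E'=(1+\alpha\varepsilon)e_0+(1+\beta\varepsilon)e'_0 .$$

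The generalized eigenspaces of $\operatorname{ad}E'$ on $R\otimes(\widehat{\mathcal T}/\widehat{\mathcal T}_N)$ are the homogeneous components. So $\widehat L_R$ is homogeneous. The quotient by $\widehat L_R$ is free over $R$. Hence the component of degree $k$ of $\widehat L_R$ is a direct summand of $Re_k\oplus Re'_k$ which lifts that of $\widehat L$. This means that $\widehat L_R$ has the form (3), with $E'$ in place of $E$, and $c_7=1+\gamma\varepsilon$.

The line $R(e_7+c_7e'_7)$ is stable under $\operatorname{ad}E'$, which forces $\alpha=\beta$. So $E\in\widehat L_R$. Finally, the transformation $1-\frac\gamma7\varepsilon\operatorname{ad}e'_0$ makes $c_7=1$. ∎

**Lemma 4.3.** *If $g\in G_R$ takes $L(x,y)$ to $L(\tilde x,\tilde y)$, then $g\in\exp(\mathfrak nL(x,y))$. Hence $(x,y)=(\tilde x,\tilde y)$.*

**Proof.** By induction, after multiplying $g$ by an element of $\exp(\mathfrak nL(x,y))$ we may assume that $g=1+\varepsilon\operatorname{ad}\xi$. Both closures contain $E$ and $e_7+e'_7$. Therefore $[\xi,E]$ and $[\xi,e_7+e'_7]$ lie in $\widehat L$.

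By the first inclusion, the components of $\xi$ of non-zero degree lie in $\widehat L$. By the second, the component of degree $0$ is a multiple of $E$. So $\xi\in L$. ∎

**Proof of Theorem 1.4.** By Lemmas 2.1 and 4.2, the family $L(x,y)$ over $\mathbb C[[x,y]]/(y^2-x^3)$ is versal. By Lemmas 2.1 and 4.3, distinct pairs $(x,y)$ give inequivalent deformations over every $R$. In particular the family is miniversal.

Every formal arc through the origin of the cusp has the form $x=u(t)^2$, $y=u(t)^3$ with $u(0)=0$. So every formal one-parameter deformation of $L$ is trivial modulo $t^2$. On the other hand, $L(t^2,t^3)$ is not trivial. ∎

## 5. Some modules over Lie algebras of vector fields

In this section $K$ is a field of characteristic $0$, and tensor products are over $K$. Let $A$ be a finitely generated $K$-domain. Let $f\in A$ be a non-zero element such that $\mathcal O=A[1/f]$ is smooth of positive dimension. Let $\mathfrak m\subset\mathcal O$ be an ideal with $\mathcal O/\mathfrak m=K$. Put
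$$\mathfrak g=\operatorname{Der}\mathcal O,\qquad \mathfrak h=\mathfrak m\mathfrak g,\qquad \mathfrak l_N=f^N(\mathfrak h\cap\operatorname{Der}A)\quad(N\ge1),\qquad \mathfrak a=f(\mathfrak m\cap A).$$
The subalgebras $\mathfrak l_N$ preserve the ideal $\mathfrak a\subset A$. Since $f\notin\mathfrak m$, we have $\mathfrak l_N+\mathfrak m^j\mathfrak g=\mathfrak h$ for all $j\ge1$. Identity (1) shows again that $[\mathfrak g,\mathfrak g]=\mathfrak g$.

We write $\mathcal U(\cdot)$ for the enveloping algebra and $\mathcal U^+(\cdot)$ for its augmentation ideal. In a tensor power of $A$ or $\mathcal O$, the ideal of the diagonal on which the $s$-th and $t$-th points coincide is denoted by $\Delta_{st}$, or by $\Delta$ if there are two factors.

Fix $E\in\mathfrak h$ acting as the identity on $\mathfrak m/\mathfrak m^2$. Eigenvalues of $E$ are called *weights*. An $\mathfrak h$-module is called *finite* if it is finite-dimensional, has integer weights, and is annihilated by some $\mathfrak m^j\mathfrak g$.

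A multilinear map of $\mathcal O$-modules is *polydifferential* if it is a differential operator of bounded order in each argument. Such maps are closed under composition and are $\mathfrak m$-adically continuous. The induced linear map on the tensor product vanishes on the multiples of $\Delta_{st}^l$ for large $l$.

**Definition.** A *jet module* is a finitely generated $\mathcal O$-module $T$ with a polydifferential action of $\mathfrak g$, such that $\xi(av)=\xi(a)v+a\xi v$ and the weights of $T/\mathfrak mT$ are integers.

For example, $\mathfrak g$ is a jet module. So are the $\mathfrak g$-stable $\mathcal O$-submodules of a jet module and the quotients by them; for submodules, the integrality of weights follows from the Artin–Rees lemma. A non-zero jet module has positive rank, because its annihilator is a proper $\mathfrak g$-stable ideal and hence zero.

We need three constructions.

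*The positive part.* The modules $T/\mathfrak m^jT$ are finite, and the weights of $\mathfrak m^jT/\mathfrak m^{j+1}T$ are non-negative for large $j$. For such $j$, let $T^+$ be the preimage in $T$ of the sum of the generalized eigenspaces of non-negative weight in $T/\mathfrak m^jT$. It does not depend on $j$. It is stable under $\mathcal O$ and $\mathfrak h$, since their jets have non-negative weights. For example, $\mathfrak g^+=\mathfrak h$.

*The product.* The quotient
$$T_1*_lT_2=(T_1\otimes T_2)/\Delta^l(T_1\otimes T_2),$$
with $\mathcal O$ acting on the first factor, is a jet module. The quotient map is $\mathfrak m$-adically continuous and $\mathfrak h$-equivariant. Hence it takes $T_1^+\otimes T_2^+$ into $(T_1*_lT_2)^+$.

*The cover* (compare [BF]). For large $l$ the action on $T$ factors through a map $\mu:\mathfrak g*_lT\to T$. For a $\mathfrak g$-submodule $M\subset T$, let $\langle M\rangle$ be the image of $\mathfrak g\otimes M$ in $\mathfrak g*_lT$. It is a jet module, and $\mu\langle M\rangle=\mathfrak gM$.

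For a $\mathfrak g$-subquotient $V=M/M'$ of $T$, let $Y(V)$ be the quotient of $\mathfrak g\otimes V$ by the largest $\mathcal O$-submodule contained in the kernel of the action map. This submodule is $\mathfrak g$-stable. The module $Y(V)$ is a quotient of $\langle M\rangle$, so it is a jet module. The action induces a $\mathfrak g$-homomorphism $\mu:Y(V)\to V$.

**Lemma 5.1.** *Given a jet module $T$, there is a finite list of simple $\mathfrak g$-subquotients $V$ of $T$ with the following property. For every $c$, the $\mathfrak h$-module $T^+$ has a finite filtration in which each factor is*

(i) *finite with non-negative weights, or*

(ii) *trivial, or*

(iii) *an $\mathfrak h$-submodule of $(\mathfrak m^c\mathfrak g)V$ for some $V$ in the list.*

**Proof.** Call a $\mathfrak g$-submodule $M\subset T$ perfect if $\mathfrak gM=M$. In that case $M=\mu\langle M\rangle$. So the length of a chain of perfect submodules is at most the rank of $\mathfrak g*_lT$. Since $[\mathfrak g,\mathfrak g]=\mathfrak g$, the submodule $\mathfrak gM$ is perfect for every $M$.

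Take a maximal chain $0=M_0\subset\dots\subset M_r=\mathfrak gT$ of perfect submodules. If $M_{i-1}\subset M\subsetneq M_i$, then maximality gives $\mathfrak gM=M_{i-1}$. Hence the quotient of $M_i/M_{i-1}$ by its invariants is simple. Thus $T$ has a finite $\mathfrak g$-filtration with trivial or simple factors. Our list consists of the simple factors.

For large $d$, the module $T^+/\mathfrak m^dT$ is of type (i). Intersect the above filtration with $\mathfrak m^dT$. The trivial factors give factors of type (ii). A simple factor $V=M/M'$ gives the image $V'$ of $M\cap\mathfrak m^dT$ in $V$.

For $v\in M\cap\mathfrak m^dT$ and $\xi\in\mathfrak g$, the class of $\xi\otimes v$ lies in $\langle M\rangle\cap\mathfrak m^{d-l}(\mathfrak g*_lT)$. By the Artin–Rees lemma, this intersection is contained in $\mathfrak m^c\langle M\rangle$ if $d$ is large. Applying $\mu$, we get $\mathfrak gV'\subset(\mathfrak m^c\mathfrak g)V$. So $V'\cap(\mathfrak m^c\mathfrak g)V$ is of type (iii), and the quotient of $V'$ by it is of type (ii). ∎

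For $b\ge1$ put
$$Q=A^{\otimes b},\qquad J=\prod_{i<j}\Delta_{ij}\prod_i\mathfrak a_i,\qquad Q_0=Q^{S_b},\qquad J_0=J\cap Q_0,$$
where $\mathfrak a_i$ is the ideal generated by $\mathfrak a$ in the $i$-th factor. These rings and ideals are stable under $\mathfrak l_N$. The ring $Q_0$ is Noetherian, and $Q$ is finite over it. Each $g\in J$ is a root of $\prod_{\sigma\in S_b}(\lambda-\sigma g)$, whose non-leading coefficients lie in $J_0$. Hence $J_0Q$ contains a power of $J$.

Let $\mathcal D=\mathfrak g\otimes\mathcal U(\mathfrak g)$, with $\mathcal O$ acting on the first factor. It acts on $\mathfrak g$-modules by $(\xi\otimes a)v=\xi av$. Let $F$ be a finite module, and let $V_1,\dots,V_b$ be $\mathfrak g$-subquotients of jet modules. Put
$$\mathbf V=F\otimes V_1\otimes\dots\otimes V_b .$$
The space $\mathcal D^{\otimes b}$ acts on the factors $V_i$ of $\mathbf V$ separately, while $\mathfrak h$ acts on $\mathbf V$ diagonally. The next lemma compares these actions.

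**Lemma 5.2.** *Let $\Theta\in\mathcal D^{\otimes b}$ be symmetric, and let $N\ge1$. There is $\nu$ such that, for every $g\in J_0^\nu$, the tensor $g\Theta$ acts on $\mathbf V$ as an element of $\mathcal U^+(\mathfrak l_N)$.*

**Proof.** We may assume that $\Theta$ is the sum of all permutations of $\Theta_1\otimes\dots\otimes\Theta_b$, where $\Theta_i=\xi_{i1}\otimes\xi_{i2}\cdots\xi_{ir_i}$. Let $m=\sum r_i$, and let $\theta\in\mathfrak g^{\otimes m}$ be the tensor product of all $\xi_{ij}$ in lexicographic order. The $m$ places are divided into $b$ non-empty blocks. Embed $Q$ in $A^{\otimes m}$ using the first place of each block.

For a map $\psi:\{1,\dots,m\}\to\{1,\dots,b\}$ define $\rho_\psi:\mathfrak g^{\otimes m}\to\operatorname{End}\mathbf V$ by composing the $m$ vector fields, the $s$-th of them acting on $V_{\psi(s)}$. The actions on jet modules are polydifferential. So, for large $l$,
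$$\rho_\psi(\Delta_{st}^l\,\mathfrak g^{\otimes m})=0\quad\text{whenever }\psi(s)=\psi(t).\tag{4}$$
Enlarge $l$ so that each space $\mathfrak a^l\xi_{ij}$ lies in $\mathfrak l_N$ and annihilates $F$.

Let $I_0$ be the sum of the ideals $\Delta_{st}^l$ with $s,t$ in the same block. Let $I_1$ be the product of all $\mathfrak a_s^l$ and of all $\Delta_{st}^l$ with $s,t$ in different blocks. Every prime ideal containing $I_0+I_1$ contains $J$. Hence $J^\nu\subset I_0+I_1$ for some $\nu$.

For $g\in J_0^\nu$ write $g=g_0+g_1$ with $g_i\in I_i$. Then $g_1\theta$ lies in $\bigotimes\mathfrak a^l\xi_{ij}$. Its image in the enveloping algebra therefore belongs to $\mathcal U^+(\mathfrak l_N)$, and acts on $\mathbf V$ as $\sum_\psi\rho_\psi(g_1\theta)$.

By (4), a term of this sum vanishes if $\psi$ takes the same value at places of two different blocks. Each remaining $\psi$ is constant on the blocks and induces a permutation of $\{1,\dots,b\}$. For these $\psi$ we have $\rho_\psi(g_0\theta)=0$, again by (4). So the sum equals the sum of $\rho_\psi(g\theta)$ over the permutations. Since $g$ is symmetric, this is the action of $g\Theta$. ∎

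A *lattice* in $T^+$ is a finitely generated $A$-submodule $\Lambda$ with $\Lambda[1/f]=T^+$.

**Lemma 5.3.** *For every lattice $\Lambda$ and every $j\ge0$ we have $\mathfrak l_N\Lambda\subset f^j\Lambda$ for large $N$.*

**Proof.** By the Leibniz rule it suffices to consider one generator $v$ of $\Lambda$. Put $\mathfrak h_A=\mathfrak h\cap\operatorname{Der}A$. The map $\xi\mapsto\xi v$ on $\mathfrak h_A$ is a differential operator of some order $l$. So it factors through an $A$-linear map from the finitely generated module
$$(A\otimes\mathfrak h_A)/\Delta^{l+1}(A\otimes\mathfrak h_A)$$
to some $f^{-p}\Lambda$. In this module, $1\otimes f^N\xi$ is divisible by $f^{N-l}$. Hence $\mathfrak l_Nv\subset f^{N-l-p}\Lambda$. ∎

## 6. Proof of Theorem 1.2

A module over a Lie algebra $\mathfrak l$ is called *unital* if $u\in\mathcal U^+(\mathfrak l)u$ for each of its elements $u$. Equivalently, it has no non-zero trivial subquotient. This property is preserved by subquotients, extensions and direct sums. A module which is unital over a subalgebra is unital.

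In the setting of Section 5, call a module *good* if it is unital over $\mathfrak l_N$ for all sufficiently large $N$.

**Lemma 6.1.** *Let $F$ be a finite module with positive weights, and let $T_1,\dots,T_b$ be jet modules. Then $F\otimes T_1^+\otimes\dots\otimes T_b^+$ is good.*

**Proof.** We use induction on $b$. For $b=0$, some element of $\mathfrak l_N$ acts on $F$ as the invertible operator $E$, and the assertion follows. Let $b\ge1$.

*Step 1: quotients of lattices.* Let $Y_1,\dots,Y_b$ be jet modules with lattices $\Lambda_i\subset Y_i^+$, and put $\mathbf\Lambda=F\otimes\Lambda_1\otimes\dots\otimes\Lambda_b$. By Lemma 5.3 this is an $\mathfrak l_N$-module for large $N$. We claim:

$(**)$ *If $S\subset\mathbf\Lambda$ is an $\mathfrak l_N$-stable $Q_0$-submodule, then $S/J_0^\nu S$ is good for every $\nu$.*

First consider $\mathbf\Lambda/\mathfrak a_i^l\mathbf\Lambda$. We have
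$$\Lambda_i/\mathfrak a^l\Lambda_i=\Lambda_i/f^l\Lambda_i\ \oplus\ Y_i^+/\mathfrak m^lY_i^+ .$$
The first summand is a trivial $\mathfrak l_N$-module for large $N$, by Lemma 5.3. The second is finite with non-negative weights, and can be absorbed into $F$. So $\mathbf\Lambda/\mathfrak a_i^l\mathbf\Lambda$ is good by the induction hypothesis.

Next consider $\mathbf\Lambda/\Delta_{ij}^l\mathbf\Lambda$. The module $\bar\Lambda=(\Lambda_i\otimes\Lambda_j)/\Delta^l(\Lambda_i\otimes\Lambda_j)$ is finitely generated over $A$, acting on the first factor. The map $\bar\Lambda\to(Y_i*_lY_j)^+$ becomes an isomorphism after inverting any element of $\mathfrak a$. Its kernel is thus annihilated by a power of $\mathfrak a$. By the Artin–Rees lemma, for large $l'$ we get an injection
$$\bar\Lambda\hookrightarrow(Y_i*_lY_j)^+\oplus\bar\Lambda/\mathfrak a^{l'}\bar\Lambda .$$
So $\mathbf\Lambda/\Delta_{ij}^l\mathbf\Lambda$ is good, by the induction hypothesis and the preceding paragraph.

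Write $J=I_1\cdots I_r$, where the $I_s$ are the ideals $\Delta_{ij}$ and $\mathfrak a_i$. Put $M_s=(I_1\cdots I_s)^l\mathbf\Lambda$. By Artin–Rees, $M_{s-1}/M_s$ is a subquotient of some $\mathbf\Lambda/I_s^{l'}\mathbf\Lambda$. Hence $\mathbf\Lambda/J^l\mathbf\Lambda$ is good for all $l$.

Finally, apply Artin–Rees over $Q_0$, and recall that $J_0Q$ contains a power of $J$. We get $S\cap J^l\mathbf\Lambda\subset J_0^\nu S$ for large $l$. This proves $(**)$.

*Step 2: reduction to simple modules.* Apply Lemma 5.1 to each $T_i$. Choose $c$ so large that $\mathfrak m^cY(V)\subset Y(V)^+$ for all the listed simple modules $V$. Our module has a finite filtration whose factors are tensor products of $F$ with factors of the $T_i^+$.

A product containing a factor of type (i) or (ii) is good by the induction hypothesis. It remains to consider an element
$$u\in F\otimes(\mathfrak m^c\mathfrak g)V_1\otimes\dots\otimes(\mathfrak m^c\mathfrak g)V_b\subset\mathbf V,$$
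with the $V_i$ from the lists, and to prove that $u\in\mathcal U^+(\mathfrak l_N)u$ for a given $N$. In doing so we are free to enlarge $N$.

*Step 3: lifting $u$ to the covers.* Put $\mathcal D_c=\mathfrak m^c\mathfrak g\otimes\mathcal U(\mathfrak g)$. Write $u$ as a sum of decomposable tensors. Collect all the vectors from the spaces $(\mathfrak m^c\mathfrak g)V_i$ which occur in them into one vector $v$ of a finite direct sum $W$ of copies of the $V_i$. Then $v\in(\mathfrak m^c\mathfrak g)W$.

Since $W$ is semisimple, there is a $\mathfrak g$-linear projection of $W$ onto $\mathcal U(\mathfrak g)v$. Applying it, we find $e\in\mathcal D_c$ with $ev=v$. Therefore $e^{\otimes b}u=u$.

Put $Y_i=Y(V_i)$. The formula $(\xi\otimes a)\otimes w\mapsto\xi\otimes aw$ defines a map $\mathcal D_c\otimes V_i\to Y_i^+$. It is $\mathcal O$-linear in the first argument. It is $\mathfrak h$-equivariant for the adjoint action on $\mathcal D_c$.

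Let $\Sigma$ be the $Q_0$-module of symmetric tensors in $\mathcal D_c^{\otimes b}$. We obtain $\mathfrak h$-homomorphisms
$$\Sigma\otimes\mathbf V\xrightarrow{\ \star\ }F\otimes Y_1^+\otimes\dots\otimes Y_b^+\xrightarrow{\ \mu\ }\mathbf V,\qquad \mu(\Theta\star w)=\Theta w,$$
and $\star$ is $Q_0$-linear in $\Theta$. The element $\tilde u=e^{\otimes b}\star u$ satisfies $\mu(\tilde u)=u$.

*Step 4: conclusion.* Choose lattices $\Lambda_i\subset Y_i^+$ with $\tilde u\in\mathbf\Lambda$, and enlarge $N$ so that they are $\mathfrak l_N$-stable. Put $M=\mathcal U(\mathfrak l_N)u$, and let $S$ be the intersection of $\mathbf\Lambda$ with the image of $\Sigma\otimes M$ under $\star$.

The module $S$ contains $\tilde u$, is $\mathfrak l_N$-stable, and is finitely generated over $Q_0$. So it is contained in a finite sum $\sum_\alpha Q_0(\Theta_\alpha\star w_\alpha)$ with $\Theta_\alpha\in\Sigma$ and $w_\alpha\in M$. By Lemma 5.2, for large $\nu$,
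$$\mu(J_0^\nu S)\subset\mathcal U^+(\mathfrak l_N)M=\mathcal U^+(\mathfrak l_N)u .$$

By $(**)$ there is $y\in\mathcal U^+(\mathfrak l_N)$ with $\tilde u-y\tilde u\in J_0^\nu S$. Applying $\mu$, we get $u-yu\in\mathcal U^+(\mathfrak l_N)u$. Hence $u\in\mathcal U^+(\mathfrak l_N)u$.

This completes the proof of Lemma 6.1. ∎

We return to the notation of Theorem 1.2. Put $B=\mathcal O(U')$ and $\mathcal T=\operatorname{Der}B$. Since $L$ is large, the $B$-linear map $B\otimes L\to\mathcal T$ is onto, and it splits because $\mathcal T$ is projective. Its kernel $\mathfrak k$ is therefore a projective $B$-module.

The module $\mathfrak k$ is a Lie $B$-subalgebra of $B\otimes L$, namely the family of isotropy subalgebras of $L$. It acts $B$-linearly on $\mathcal T$ by $(\sum a_i\otimes\xi_i)\eta=\sum a_i[\xi_i,\eta]$, and dually on $\Omega^1_B$. Consider its standard chain complex over $B$,
$$C_*=\textstyle\bigwedge^*_B\mathfrak k\otimes_B\Omega^1_B .$$

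**Lemma 6.2.** *The complex $C_*$ is contractible.*

**Proof.** Let $K$ be the residue field of a prime ideal of $B$, and let $x$ be the corresponding $K$-point of $U'$. Choose $f\in I$ with $f(x)\ne0$ and $\{f\ne0\}\subset U'$. Apply Section 5 to the domain $K\otimes_{\mathbb C}A$, the element $f$, and the ideal $\mathfrak m$ of $x$.

The Lie algebra $L_x=\mathfrak k\otimes_BK$ consists of the fields in $K\otimes_{\mathbb C}L$ which vanish at $x$. So $\mathfrak l_1\subset L_x\subset\mathfrak h=\mathfrak g^+$. The complex $C_*\otimes_BK$ is the chain complex of $L_x$ with coefficients in $F=\mathfrak m/\mathfrak m^2$, a module of weight $1$.

The terms of this complex embed in the modules $F\otimes\mathfrak h^{\otimes q}$. By Lemma 6.1 they are unital over $L_x$. But a Lie algebra acts trivially on its own homology, so the homology groups are trivial subquotients of these terms. Therefore $C_*\otimes_BK$ is acyclic.

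Suppose that $C_*$ is not acyclic. Let $\mathfrak p\subset B$ be maximal among the ideals for which $C_*\otimes_BB/\mathfrak p$ is not acyclic. The terms of $C_*$ are flat, and $B/\mathfrak p$ has a finite filtration with factors $B/\mathfrak q$, where the $\mathfrak q\supset\mathfrak p$ are prime. Hence $\mathfrak p$ is prime.

By maximality, every non-zero element of $B/\mathfrak p$ acts bijectively on the homology of $C_*\otimes_BB/\mathfrak p$. So this homology does not change when we pass to the fraction field of $B/\mathfrak p$. We have shown that there it is zero, which is a contradiction.

Thus $C_*$ is an acyclic complex of projective modules in non-negative degrees. Such a complex is contractible. ∎

We can now finish the proof. We have
$$C^*(L;\mathcal T)=\operatorname{Hom}_B\big(\textstyle\bigwedge^*_B(B\otimes L),\mathcal T\big).$$
This is the cochain complex of the action Lie algebroid $B\otimes L$, in which $\mathfrak k$ is an ideal with quotient $\mathcal T$.

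Consider the Hochschild–Serre filtration. Its $p$-th term consists of the $q$-cochains which vanish whenever $q-p+1$ of their arguments lie in $\mathfrak k$. This filtration is finite, and its $p$-th factor is, up to a shift, the complex
$$\Omega^p_B\otimes_B\operatorname{Hom}_B\big(\textstyle\bigwedge^*_B\mathfrak k,\mathcal T\big)=\Omega_B^p\otimes_B\operatorname{Hom}_B(C_*,B).$$
By Lemma 6.2 all these factors are acyclic. Hence $H^*(L;\mathcal T)=0$.

This proves Theorem 1.2, and with it Theorems 1.1, 1.3 and 1.4. ∎
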